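\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title[Rotational symmetry of conformally flat ancient Ricci flows]{A Short Proof of the Rotational Symmetry of Locally Conformally Flat Ancient Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catino, Mantegazza and Mazzieri that complete, locally conformally flat, ancient Ricci flows of dimension at least four are rotationally symmetric. One pointwise identity, used twice, gives the local structure of the flow. No pinching estimate, maximum principle for systems or classification of Codazzi tensors is needed.
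\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53E20, 53C18, 53C24}

\section{Introduction}

This note concerns the symmetry of ancient Ricci flows. A smooth family of metrics $g(t)$ on a connected manifold $M^n$ is a Ricci flow if
$$
\partial_t\, g(t)=-2\,\Ric_{g(t)}\,.
$$
The flow is {\em ancient} if its time interval is unbounded below, and {\em complete} if every $g(t)$ is complete. Ancient flows model singularities, and one would like to know which hypotheses force them to be symmetric. Some hypothesis is needed, as the examples of Bakas, Kong and Ni~\cite{bkn} show. Under noncollapsing and curvature positivity assumptions, rotational symmetry in higher dimensions was obtained by Brendle and Naff~\cite{bn} and by Brendle, Daskalopoulos, Naff and Sesum~\cite{bdns}. Earlier, Catino, Mantegazza and Mazzieri~\cite{cmm} treated the locally conformally flat case, with no assumption on the volume or on the size or sign of the curvature. We give a simpler proof of their theorem.

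\begin{teo}\label{main}
If $n\geq4$ and $(M^n,g(t))$ is a complete ancient Ricci flow all of whose metrics are locally conformally flat, then $(M^n,g(t))$ is rotationally symmetric. Precisely, at each time its universal cover is $\RR^n$, $\Sph^n$ or $\RR\times\Sph^{n-1}$, with a metric which, away from the poles, has the form
\begin{equation}\label{rot}
dr^2+\varphi(r)^2\,g_{\Sph^{n-1}}\,.
\end{equation}
\end{teo}

As in~\cite{cmm}, quotients count as rotationally symmetric. Flat tori show that this convention cannot be avoided.

The argument in~\cite{cmm} starts from a result of Catino and Mantegazza~\cite{cm}, deduced from the full evolution equation of the Weyl tensor: at each point, at least $n-1$ Ricci eigenvalues coincide. It then uses a Hamilton--Ivey type estimate~\cite{chen,zhang} and Hamilton's strong maximum principle for systems to reduce to positive curvature operator. It concludes with the analyticity of the metric, a structure theorem for Codazzi tensors~\cite{codazzi} and a splitting theorem of Abe for totally geodesic foliations.

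Our observation is that the identity which makes $n-1$ eigenvalues coincide also makes the remaining eigenvector field {\em geodesic}. This is a local fact, and it holds whatever the sign of the curvature. It immediately gives a local function whose Hessian is a multiple of the metric. By analyticity this function extends to the universal cover, which is then a warped product by a classical theorem of Tashiro. Of the tools listed above we keep only analyticity and the scalar inequality $\RRR\geq0$ from which the Hamilton--Ivey estimate starts. The second use of the flow equation is essential: Remark~\ref{example} shows that the Codazzi equation alone does not give the warped product structure used in~\cite{cmm}.

Like the argument in~\cite{cmm}, our proof works at one time at once. As a by--product we obtain the following complement, which plays no role in the proof of Theorem~\ref{main}.

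\begin{prop}\label{time}
In Theorem~\ref{main}, the action of $SO(n)$ by rotations on the universal cover can be chosen independent of time.
\end{prop}

\section{Notations and preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the metric and use it to identify vectors with one--forms, and symmetric two--tensors with endomorphisms. In an orthonormal basis, $\RRR_{ijij}$ is the sectional curvature $K(e_i,e_j)$. The scalar curvature is $\RRR$, and we normalize the Schouten tensor as
$$
\SSS=\frac1{n-2}\Big(\Ric-\frac{\RRR}{2(n-1)}\,g\Big)\,.
$$
The Weyl and Cotton tensors of a locally conformally flat metric vanish (see~\cite{besse}), that is,
\begin{gather}
\RRR_{ijkl}=\SSS_{ik}g_{jl}+\SSS_{jl}g_{ik}-\SSS_{il}g_{jk}-\SSS_{jk}g_{il}\,,\label{weyl}\\
(\nabla_V\SSS)W=(\nabla_W\SSS)V\quad\text{for all vectors $V,W$.}\label{cod}
\end{gather}

Along a Ricci flow, set $D_t=\partial_t$ on functions and $D_tV=\partial_tV-\Ric(V)$ on vector fields, and extend $D_t$ to tensors by the Leibniz rule. Then $D_tg=0$, and Hamilton's evolution equation for the curvature~\cite{ham82,ham86} reads, in an orthonormal basis,
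\begin{equation}\label{ham}
(D_t-\Delta)\RRR_{ijkl}=\sum_{p,q}\big(\RRR_{ijpq}\RRR_{klpq}+2\,\RRR_{ipkq}\RRR_{jplq}-2\,\RRR_{iplq}\RRR_{jpkq}\big)
\end{equation}
(see~\cite[Chapter~2]{brendle} for this form).

We quote three general theorems. None of them involves conformal flatness or requires a curvature bound.

\begin{teo}[{Chen~\cite[Corollary~2.5]{chen}}]\label{chen}
Every complete ancient Ricci flow satisfies $\RRR\geq0$.
\end{teo}

\begin{teo}[{Bando~\cite{bando}, Kotschwar~\cite[Theorem~1.1]{kot}}]\label{analytic}
If $g(t)$, $t\in[t_1,t_2]$, is a smooth Ricci flow on $M$, then $(M,g(t))$ is a real analytic Riemannian manifold for each $t\in(t_1,t_2]$.
\end{teo}

\begin{teo}[{Tashiro~\cite{tashiro}; see~\cite[Section~2]{conf} for a short proof}]\label{tashiro}
Let $(M^n,g)$, $n\geq3$, be complete and connected, and let $f,\psi$ be smooth functions with $\nabla^2f=\psi g$ and $f$ nonconstant. If $f$ has a critical point, then $(M,g)$ is $\RR^n$ or $\Sph^n$ with a metric of the form~\eqref{rot}. Otherwise it is isometric to $(\RR\times N,\,dr^2+\varphi(r)^2g_N)$, with $\varphi>0$ and $(N,g_N)$ complete.
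\end{teo}

We also recall the standard monodromy argument, which Nomizu~\cite{nomizu} used for Killing fields.

\begin{lemma}\label{ext}
Consider an analytic vector bundle with an analytic linear connection over a simply connected analytic manifold $M$. Every germ of a parallel section extends to a parallel section over $M$.
\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball and let $\sigma$ be a parallel section defined near any point $x\in B$. Parallel transport of $\sigma(x)$ along the segments issuing from $x$ gives an analytic section over $B$ which equals $\sigma$ near $x$. Its covariant derivative is analytic and vanishes near $x$, hence on $B$. Thus each germ at a point of $B$ extends uniquely to $B$. The germs of parallel sections therefore form a covering space of $M$, and this covering is trivial.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The core of the proof is the following local statement, in which the flow need not be complete or ancient.

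\begin{lemma}\label{local}
Let $(M^n,g(t))$, $n\geq4$, be a Ricci flow of locally conformally flat metrics, and suppose that $\SSS$ is not a multiple of $g$ at $(x_0,t_0)$. Then near $x_0$ there are smooth functions $f,\psi$ with $df\neq0$ and $\nabla^2f=\psi g$ at time $t_0$.
\end{lemma}

\begin{proof}
Set $\HHH=(D_t-\Delta)\SSS$. At any point and time, let $e_1,\dots,e_n$ be any orthonormal basis of eigenvectors of $\SSS$, with eigenvalues $\lambda_1,\dots,\lambda_n$. By~\eqref{weyl}, all components of the curvature vanish except possibly $\RRR_{ijij}=-\RRR_{ijji}=\lambda_i+\lambda_j$, $i\neq j$. Take $(k,l)=(i,j)$ in~\eqref{ham}, with $i\neq j$. Since $D_tg=0$ and $\nabla g=0$, equation~\eqref{weyl} shows that the left hand side is $\HHH_{ii}+\HHH_{jj}$. The three terms on the right contribute
$$
2(\lambda_i+\lambda_j)^2,\qquad 2\sum_{p\neq i,j}(\lambda_i+\lambda_p)(\lambda_j+\lambda_p)\qquad\text{and}\qquad 0\,.
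$$
Expanding, and writing $c_i=|\SSS|^2+2\lambda_i\tr\SSS-2\lambda_i^2$, we obtain
\begin{equation}\label{key}
\HHH_{ii}+\HHH_{jj}=2(n-2)\lambda_i\lambda_j+c_i+c_j\qquad(i\neq j)\,.
\end{equation}

\smallskip
\noindent{\em Step 1: at least $n-1$ eigenvalues coincide.} This step reproves~\cite[Corollary~1.2]{cm}. Given distinct $i,j,k,l$, add~\eqref{key} for the pairs $(i,k)$ and $(j,l)$, and subtract it for $(i,l)$ and $(j,k)$. The terms in $\HHH$ and $c$ cancel, leaving
$$
(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)=0\,.
$$
Order the eigenvalues increasingly. If $\lambda_1<\lambda_n$, this gives $\lambda_2=\dots=\lambda_{n-1}$. As $n\geq4$, it also gives $(\lambda_1-\lambda_2)(\lambda_{n-1}-\lambda_n)=0$, and the claim follows.

In particular $\SSS$ has a simple eigenvalue at $(x_0,t_0)$. Nearby, this eigenvalue remains simple, so it and its eigenline vary smoothly. Hence, in a space--time neighborhood of $(x_0,t_0)$,
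\begin{equation}\label{form}
\SSS=a\,g+b\,\nu\otimes\nu\,,\qquad |\nu|=1\,,\qquad b\neq0\,,
\end{equation}
with $a$, $b$ and $\nu$ smooth.

\smallskip
\noindent{\em Step 2: the Codazzi equation.} This computation is classical (compare~\cite[16.11]{besse}). For $Y,Z\perp\nu$, differentiating~\eqref{form} gives
\begin{align*}
(\nabla_Y\SSS)Z&=Y(a)\,Z+b\,\langle\nabla_Y\nu,Z\rangle\,\nu\,,\\
(\nabla_\nu\SSS)Y&=\nu(a)\,Y+b\,\langle\nabla_\nu\nu,Y\rangle\,\nu\,,\\
(\nabla_Y\SSS)\nu&=b\,\nabla_Y\nu+Y(a+b)\,\nu\,.
\end{align*}
By~\eqref{cod}, the first expression is symmetric in $Y,Z$, which we may take linearly independent, and the last two expressions are equal. With $h=\nu(a)/b$, it follows that
\begin{equation}\label{first}
Y(a)=0\,,\qquad \nabla_Y\nu=hY\,,\qquad Y(b)=b\,\langle\nabla_\nu\nu,Y\rangle\qquad\text{for all $Y\perp\nu$.}
\end{equation}

\smallskip
\noindent{\em Step 3: $\nu$ is geodesic.} Apply $D_t-\Delta$ to~\eqref{form} and evaluate the resulting tensor on a unit vector $Y\perp\nu$. Every term containing an undifferentiated factor $\nu$ vanishes, so by~\eqref{first}
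$$
\HHH(Y,Y)=(\partial_t-\Delta)a-2b\sum_k\langle\nabla_{e_k}\nu,Y\rangle^2
=(\partial_t-\Delta)a-2bh^2-2b\,\langle\nabla_\nu\nu,Y\rangle^2.
$$
On the other hand, we may take $e_i=Y$ and $e_j=\nu$ in~\eqref{key}, which shows that $\HHH(Y,Y)$ does not depend on $Y$. Since $b\neq0$, the number $\langle\nabla_\nu\nu,Y\rangle^2$ is the same for all unit vectors $Y\perp\nu$. It vanishes for one of them, because $\dim\nu^\perp\geq2$, so it vanishes for all. As $\nabla_\nu\nu\perp\nu$, we conclude that $\nabla_\nu\nu=0$.

\smallskip
\noindent{\em Step 4: the function $f$.} Fix $t=t_0$. We now know that $\nabla\nu=h\,(g-\nu\otimes\nu)$. This tensor is symmetric, so $\nu=\nabla r$ for a function $r$ defined near $x_0$. By~\eqref{first} and Step~3, on a smaller neighborhood $a$ and $b$ are functions of $r$ alone, and then so is $h=a'/b$. Choose $f=f(r)$ with $f'=\exp\int h\,dr$. Then $f''=hf'$ and
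\[
\nabla^2f=f''\,\nu\otimes\nu+hf'\,(g-\nu\otimes\nu)=f''g\,.\qedhere
\]
\end{proof}

We can now prove the theorem. Lifting the flow to the universal cover, we assume that $M$ is simply connected. Fix a time $t_0$ and write $g=g(t_0)$. By Theorem~\ref{chen}, $\RRR\geq0$. If $\SSS$ is everywhere a multiple of $g$, then $g$ has constant curvature by~\eqref{weyl} and Schur's lemma. In this case $(M,g)$ is Euclidean space or a round sphere, and we are done.

Otherwise, Lemma~\ref{local} gives a nonconstant local solution of $\nabla^2f=\psi g$. The Ricci identity $\operatorname{div}\nabla^2f=\nabla\Delta f+\Ric(\nabla f)$ shows that the triple $(f,X,\psi)$, with $X=\nabla f$, solves the linear system
$$
\nabla f=X\,,\qquad \nabla X=\psi\,g\,,\qquad \nabla\psi=-\frac1{n-1}\,\Ric(X)\,.
$$
The solutions of this system are the parallel sections of a connection on $\RR\oplus TM\oplus\RR$, which is analytic by Theorem~\ref{analytic}. By Lemma~\ref{ext}, there is a nonconstant solution of $\nabla^2f=\psi g$ on all of $M$. By Theorem~\ref{tashiro}, either the proof is finished or
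$$
(M,g)=\big(\RR\times N,\ dr^2+\varphi(r)^2g_N\big)\,,
$$
with $N$ complete and simply connected. It remains to see that $N$ is then a round sphere.

For $g$--orthonormal vectors $Y,Z$ tangent to $N$, equation~\eqref{weyl} and the curvature formulas for a warped product give
$$
\SSS(\partial_r,\partial_r)+\SSS(Y,Y)=-\frac{\varphi''}{\varphi}\,,\qquad
\SSS(Y,Y)+\SSS(Z,Z)=\frac{K_N(Y,Z)-(\varphi')^2}{\varphi^2}\,,
$$
where $K_N(Y,Z)$ is the $g_N$--curvature of the plane they span. By the first equation, $\SSS(Y,Y)$ does not depend on $Y$. By the second one and Schur's lemma, $N$ has constant curvature $\kappa$. Summing the sectional curvatures, with the usual substitution $u=\varphi^{n/2}$, we get
$$
\frac{4(n-1)}{n}\,\frac{u''}{u}=\frac{(n-1)(n-2)\,\kappa}{\varphi^2}-\RRR\,.
$$
If $\kappa\leq0$, then $u$ is positive and concave on $\RR$, hence constant. The same equation then forces $\kappa=0$, so $g$ is flat, a case we have excluded. Therefore $\kappa>0$ and $N$ is a round sphere. After rescaling $\varphi$, the metric has the form~\eqref{rot}, and Theorem~\ref{main} is proved.\qed

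\begin{rem}
Ancientness was used only to know that $\RRR\geq0$ and that $t_0$ is not an initial time. The conclusion therefore holds for any locally conformally flat Ricci flow with $n\geq4$, at every non--initial time at which the metric is complete and has nonnegative scalar curvature. Without the sign condition, the only further possibilities for the universal cover are warped products over $\RR$ with Euclidean or hyperbolic fiber.
\end{rem}

\begin{rem}\label{example}
Step~3 does not follow from~\eqref{weyl}, \eqref{cod} and~\eqref{form}, even where $da\neq0$. The following example belongs to a family described in~\cite[Section~2]{cm}. Let $g_0=ds^2+g_{\Sph^{n-1}}$ on $(1,\infty)\times\Sph^{n-1}$, let $x$ be a Euclidean coordinate restricted to $\Sph^{n-1}$, and set $w=s+x$. The metric $g=w^{-2}g_0$ is locally conformally flat. With derivatives taken with respect to $g_0$, its Schouten tensor is
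$$
\SSS=\tfrac12\,(g_{\Sph^{n-1}}-ds^2)+\frac{\nabla^2w}{w}-\frac{|\nabla w|^2}{2w^2}\,g_0\,,
\qquad \nabla^2w=-x\,g_{\Sph^{n-1}}\,,\quad|\nabla w|^2=2-x^2.
$$
Thus~\eqref{form} holds with $\nu=w\,\partial_s$, $a=s^2/2-1$ and $b=-s(s+x)$. Here $da$ never vanishes, but by~\eqref{first} we have $\nabla_\nu\nu\neq0$ wherever $|x|<1$. So the level sets of $a$ are not, even locally, the fibers of a warped product over an interval. Consequently the first assertion of~\cite[Theorem~2.1]{codazzi}, as quoted in Lemma~3.2 of the arXiv version of~\cite{cmm}, needs an additional hypothesis, such as the constancy of $b$ along $\nu^\perp$. For Ricci flows, Step~3 provides it.
\end{rem}

\section{Proof of Proposition~\ref{time}}

Assume again that $M$ is simply connected, and let $J$ be the relatively open set of times at which $g(t)$ is not Einstein. Suppose that $g(t_1)$ is Einstein. If $M$ is compact, all later metrics are Einstein, by uniqueness of the flow~\cite{ham82}. If $M$ is noncompact, then $g(t_1)$ is flat, since $\RRR\geq0$, and the scalar strong maximum principle for $\partial_t\RRR=\Delta\RRR+2|\Ric|^2$ gives $\Ric=0$ at all earlier times. Hence $J$ and its complement are intervals, possibly empty, and on the complement the metric changes only by scaling. If $J$ is empty we are done. Otherwise, by continuity, it is enough to treat the times in $J$.

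For $t\in J$, let $\mathfrak g_t\cong\mathfrak{so}(n)$ be the algebra of Killing fields generating the rotations given by Theorem~\ref{main}. We show that $\mathfrak g_t$ is locally constant in $t$. Fix $t_0\in J$ and a connected neighborhood $U\times I$ of some point $(x_0,t_0)$ on which~\eqref{form} holds.

The tensors $\SSS$ and $D_t\SSS$ are expressed through the curvature of $g(t)$ and its covariant derivatives, so they are invariant under the rotations of $g(t)$. It follows that $\nu$ is normal to the orbits of $\mathfrak g_t$, and that
$$
0=(D_t\SSS)(\nu,Y)=b\,\langle D_t\nu,Y\rangle\qquad\text{for all $Y\perp\nu$.}
$$
Thus $D_t\nu=0$. As $\nu$ is an eigenvector of $\Ric$, both $\nu$ and its dual one--form change in time only by scalar factors, so the splitting $TU=\RR\nu\oplus\nu^\perp$ is independent of $t\in I$. The flow multiplies the metric on each summand by a function, which is constant along $\nu^\perp$ because the Ricci eigenvalues are. Therefore every $\xi\in\mathfrak g_{t_0}$ is a Killing field of $(U,g(t))$ for all $t\in I$.

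Killing fields of $g(t)$ correspond to the parallel sections $(\xi,\nabla\xi)$ of a connection on $TM\oplus\Lambda^2TM$, built from the Levi--Civita connection and the curvature of $g(t)$ (see~\cite{nomizu}). By Theorem~\ref{analytic} and Lemma~\ref{ext}, $\xi|_U$ extends to a Killing field $\xi_t$ of $(M,g(t))$. It is smooth in space and time, being obtained by parallel transport from $x_0$. Differentiating $\mathcal L_{\xi_t}g(t)=0$, we find
$$
\mathcal L_{\partial_t\xi_t}\,g(t)=2\,\mathcal L_{\xi_t}\Ric=0\,.
$$
So $\partial_t\xi_t$ is a Killing field. It vanishes on $U$, hence everywhere, and therefore $\xi_t=\xi$.

Finally, on $U$ the field $\xi$ is tangent to the orbits of $\mathfrak g_t$, which are round spheres. It thus agrees with an element of $\mathfrak g_t$ on a piece of one orbit. A Killing field vanishing on a hypersurface is zero, so $\xi\in\mathfrak g_t$. By dimension, $\mathfrak g_t=\mathfrak g_{t_0}$ for all $t\in I$, as required.\qed

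\end{document}
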